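\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmarginratio={1:1},vmarginratio={1:1},textwidth=16cm,textheight=22cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\mf}[1]{\mathbf{#1}}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[A short proof of H\"older bounds for $k$-wise interactions]{On elliptic systems with $k$-wise interactions: a short proof of the uniform H\"older bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
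\keywords{Competition-diffusion systems; partial segregation; H\"older bounds; Friedland--Hayman inequality; harmonic replacement}
\subjclass[2020]{35R35; 35B25 (35B65; 35J47)}

\begin{document}

\begin{abstract}
We give a short proof of Giaretto's uniform H\"older bounds, in the interior and up to the boundary, for minimizers of competition--diffusion systems with $d$ components and $k$-wise interactions. The interior argument is direct, with no blow-up analysis, no Liouville theorem and no induction on $k$. It combines a dichotomy for a single interaction term, derived from the Friedland--Hayman inequality, with one energy comparison.

The bounds hold for every exponent below $2/k$. We also observe that the threshold in Giaretto's theorem, defined through an overlapping partition problem on the sphere, equals $2/k$ in every dimension.
\end{abstract}

\maketitle

\section{Introduction and main results}

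When the densities of a reaction--diffusion system compete in groups of $k$, strong competition leads to partial segregation: in the limit, at most $k-1$ of them are positive at any point. The analysis of this limit starts from H\"older bounds which do not depend on the strength of the competition. For minimizers, such bounds were proved by Soave and Terracini \cite{ST24a} for three components, and by Giaretto \cite{Gia26} in general. The purpose of this paper is to obtain the general result by a simpler method.

Fix integers $N\ge2$ and $3\le k\le d$. Throughout, $J$ denotes a subset of $[d]=\{1,\dots,d\}$ with $k$ elements, and $u_I:=\prod_{j\in I}u_j$ for $I\subseteq[d]$. Given coefficients $\gamma_J>0$ and a parameter $\beta>0$, we consider the system
\begin{equation}\label{eq:system}
-\Delta u_i=-\beta u_i\sum_{J\ni i}\gamma_J\,u_{J\setminus\{i\}}^2+f_{i,\beta}(x,u_i),\qquad u_i\ge0\qquad\text{in }\Omega\subset\R^N,
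\end{equation}
for $i=1,\dots,d$. Its energy is
\[
\mathcal E_\beta(\mf u,\Omega):=\int_\Omega\Big(\frac12|\nabla\mf u|^2+\frac\beta2\sum_J\gamma_Ju_J^2-\sum_{i=1}^dF_{i,\beta}(x,u_i)\Big)dx,
\qquad F_{i,\beta}(x,s):=\int_0^sf_{i,\beta}(x,t)\,dt.
\]

\subsection*{Basic notation}
We write $\mf u=(u_1,\dots,u_d)$. The ball of center $x$ and radius $r$ is $B_r(x)$, and $B_r=B_r(0)$. The rotation invariant probability measure on $\S^{N-1}$ is $\sigma$. We set
\[
[\mf u]_{\alpha,U}:=\sup_{x\ne y\in U}\frac{|\mf u(x)-\mf u(y)|}{|x-y|^\alpha},\qquad
\|\mf u\|_{C^{0,\alpha}(U)}:=\|\mf u\|_{L^\infty(U)}+[\mf u]_{\alpha,U}.
\]
The constant $C$ may change from line to line.

\subsection{Uniform H\"older estimates}
The $f_{i,\beta}$ are Carath\'eodory functions such that
\begin{equation}\label{F}\tag{F}
|f_{i,\beta}(x,s)|\le C(\beta)(1+|s|^{p-1})\qquad\text{for a.e. $x\in\Omega$ and all $s\in\R$},
\end{equation}
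with a finite exponent $p\le2^*$, which we may take to be at least $2$. We say that (F$'$) holds if $C(\beta)$ can be chosen independent of $\beta$. Given a solution $\mf u_\beta$, let
\[
\Lambda_\beta:=\max_{i\in[d]}\ \esssup_{x\in\Omega}\ \sup\Big\{|f_{i,\beta}(x,s)|:0\le s\le\sup_\Omega u_{i,\beta}\Big\}.
\]

\begin{theorem}[Interior bounds and compactness]\label{thm:int}
Let $\Omega\subset\R^N$ be open and assume \eqref{F}. For $\beta>0$, let $\mf u_\beta\in H^1_{\loc}(\Omega,\R^d)$ be a weak solution of \eqref{eq:system} such that
\[
\mathcal E_\beta(\mf u_\beta,\Omega')\le\mathcal E_\beta(\mf u_\beta+\bs\varphi,\Omega')\qquad\text{for all open $\Omega'\Subset\Omega$ and all $\bs\varphi\in H^1_0(\Omega',\R^d)$}.
\]
\begin{enumerate}
\item[(i)] For every $\alpha\in(0,2/k)$ and $\Omega'\Subset\Omega$ there is $C=C(N,k,d,\alpha,\Omega,\Omega')$ such that
\[
\|\mf u_\beta\|_{C^{0,\alpha}(\Omega')}\le C\big(\|\mf u_\beta\|_{L^\infty(\Omega)}+\Lambda_\beta\big)\qquad\text{for all }\beta>0.
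\]
\item[(ii)] Suppose that {\rm(F$'$)} holds and that $\{\mf u_\beta\}$ is bounded in $L^\infty(\Omega)$. Then, along a subsequence $\beta\to+\infty$, we have $\mf u_\beta\to\tilde{\mf u}$ in $H^1_{\loc}(\Omega)$ and in $C^{0,\alpha}_{\loc}(\Omega)$ for all $\alpha\in(0,2/k)$, and
\begin{equation}\label{eq:vanish}
\beta\int_K\sum_J\gamma_Ju_{J,\beta}^2\,dx\to0\qquad\text{for every compact }K\subset\Omega.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{theorem}[Global bounds for minimizers with fixed traces]\label{thm:glob}
Let $\Omega$ be a bounded $C^1$ domain and assume \eqref{F}. Let $\bs\psi:\overline\Omega\to[0,+\infty)^d$ be Lipschitz, with $\psi_J\equiv0$ for every $J$. For $\beta>0$, let $\mf u_\beta$ be a nonnegative minimizer of $\mathcal E_\beta(\cdot,\Omega)$ in $\bs\psi+H^1_0(\Omega,\R^d)$.
\begin{enumerate}
\item[(i)] For every $\alpha\in(0,2/k)$ there is $C=C(N,k,d,\alpha,\Omega,\bs\psi)$ such that
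\[
\|\mf u_\beta\|_{C^{0,\alpha}(\overline\Omega)}\le C\big(\|\mf u_\beta\|_{L^\infty(\Omega)}+\Lambda_\beta\big)\qquad\text{for all }\beta>0.
\]
\item[(ii)] Suppose that {\rm(F$'$)} holds with $p<2^*$ and that $\{\mf u_\beta\}$ is bounded in $H^1(\Omega)$. Then $\{\mf u_\beta\}$ is bounded in $C^{0,\alpha}(\overline\Omega)$ for all $\alpha\in(0,2/k)$. Along a subsequence $\beta\to+\infty$, it converges in these spaces and in $H^1_{\loc}(\Omega)$ to some $\tilde{\mf u}\in\bs\psi+H^1_0(\Omega,\R^d)$, and \eqref{eq:vanish} holds.
\end{enumerate}
\end{theorem}

\begin{remark}
These are Theorems 1.2 and 1.4 of \cite{Gia26}, where the range of exponents is $(0,\bar\nu)$ for a threshold $\bar\nu\le2/k$ recalled in \eqref{eq:nu}. The equality $\bar\nu=2/k$ was known for $N=2$, and the value of the partition constants defining $\bar\nu$ was left open for $N\ge3$ in \cite[Section 2]{ST24a}. We show in Remark \ref{rem:nu} that equality always holds. As in \cite{Gia26}, minimality is an assumption, and the exponent is not claimed to be optimal.
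\end{remark}

\subsection{Main novelties}
The proof in \cite{Gia26} is a blow-up argument. The components are sorted according to whether they stay bounded or diverge, and the resulting cases are split further by the size of the rescaled coupling. Each case is excluded by a Liouville theorem. The main ones rest on the exact and the perturbed multi-phase monotonicity formulas of \cite{ST24a}, and on an induction on $k$.

We replace this analysis by two estimates at a fixed scale. Suppose that $\mf u$ has $\alpha$-H\"older seminorm at most $1$ on a large ball, with $\alpha<2/k$.

The first estimate (Proposition \ref{prop:dich}) says that, for each $J$, either one of the components $u_j$, $j\in J$, is small in $B_1$, or the force exerted by the term $u_J^2$ is small in $B_1$. The reason is the following. A subharmonic function growing like $|x|^\alpha$ can stay below a fixed fraction of its supremum over $B_1$ only on a set of logarithmic density at most $\alpha/2$. Since $k\alpha/2<1$, all $k$ components exceed these levels together on a set of positive density. A force which is not small would act on all of that set, and would produce quadratic growth.

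The second estimate (Lemma \ref{lem:harm}) says that $\mf u$ is then close to a harmonic map. One cuts off the small components and replaces all the others by their harmonic extensions.

Together, the two estimates improve the H\"older quotient by a fixed factor at small scales, which gives the interior bound. Neither depends on the size of the coupling or on whether some components are large. At the boundary a small component is always available, so a short compactness argument suffices. Besides linear elliptic theory, the only result we quote is the Friedland--Hayman eigenvalue bound.

\subsection{Previous works}
For binary interactions, uniform H\"older bounds go back to \cite{CTV05,CL08,NTTV10}, and a non-variational model of partial segregation is treated in \cite{CR07}. For the present model the closest works are \cite{ST24a,Gia26}. Their estimates are the starting point for the improved exponents and the free boundary results of \cite{ST24b,GS26}.

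Several of our ingredients are borrowed. Lemma \ref{lem:growth} is Carleman's method \cite{Car33}, used for subharmonic functions in $\R^N$ in \cite{FH76}. The same computation underlies the monotonicity formula of \cite{ACF84}. Adding up the growth rates of $k$ overlapping phases is the idea behind the formula of \cite{ST24a}. The competitor in Lemma \ref{lem:harm} is adapted from \cite[Lemma 4.8]{Gia26}, which follows \cite{ST24a} and replaces a single component in order to prove its positivity. The absorption of the H\"older seminorm is a standard device (see \cite{Sim97}), and the rescaling at the boundary is the one in \cite{NTTV10,ST24a,Gia26}. What is new is the dichotomy, and its use to bypass the classification of blow-up limits.

\subsection*{Structure of the paper}
Section \ref{sec:prel} collects the classical tools, and Section \ref{sec:dich} proves the dichotomy. Theorems \ref{thm:int} and \ref{thm:glob} are proved in Sections \ref{sec:int} and \ref{sec:glob}, respectively.

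\section{Preliminaries and known results}\label{sec:prel}

\subsection{The Friedland--Hayman inequality}
For $\lambda\ge0$, let $\chi(\lambda)$ be the nonnegative root of $\chi(\chi+N-2)=\lambda$. Friedland and Hayman \cite[Theorem 3]{FH76} proved that the first Dirichlet eigenvalue $\lambda$ of a cap of $\S^{N-1}$ with $\sigma$-measure $S\in(0,1)$ satisfies
\[
\chi(\lambda)\ge2(1-S)\quad\text{if }S\ge\tfrac14,\qquad\qquad\chi(\lambda)\ge\tfrac32+\tfrac12\log\tfrac1{4S}\quad\text{if }S\le\tfrac14;
\]
see also \cite[Section 5]{ACF84} and \cite[Section 7]{HHT}. Since $\log(1/t)\ge1-t$, the bound $\chi(\lambda)\ge2(1-S)$ holds for every $S$. For $N=2$ it is elementary, because $\chi(\lambda)=1/(2S)$. By spherical rearrangement it takes the following form.

\begin{theorem}[Friedland--Hayman]\label{thm:FH}
If $\varphi\in H^1(\S^{N-1})$ and $m=\sigma(\{\varphi=0\})$, then
\[
\int_{\S^{N-1}}|\nabla\varphi|^2\,d\sigma\ge2m(2m+N-2)\int_{\S^{N-1}}\varphi^2\,d\sigma.
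\]
\end{theorem}

\begin{remark}\label{rem:nu}
For $u\in H^1(\S^{N-1})$, let $\lambda(u)$ be the infimum of the Rayleigh quotient among the functions vanishing a.e.\ on $\{u=0\}$, with $\lambda(0)=+\infty$. The threshold of \cite{Gia26} is
\begin{equation}\label{eq:nu}
\bar\nu=\min_{2\le\ell\le k}\frac{\alpha_{\ell,N}}{\ell},\qquad
\alpha_{\ell,N}=\inf\Big\{\sum_{j=1}^\ell\chi(\lambda(u_j)):u_j\in H^1(\S^{N-1}),\ u_1\cdots u_\ell=0\text{ a.e.}\Big\}.
\end{equation}
The choice $(x_1^+,x_1^-,1,\dots,1)$ gives $\alpha_{\ell,N}\le2$. Conversely, the zero sets of an admissible $\ell$-tuple cover the sphere up to a null set, so Theorem \ref{thm:FH} gives $\sum_j\chi(\lambda(u_j))\ge2\sum_j\sigma(\{u_j=0\})\ge2$. Hence $\alpha_{\ell,N}=2$ for all $\ell,N\ge2$, and $\bar\nu=2/k$.
\end{remark}

\subsection{A growth estimate}

\begin{lemma}\label{lem:growth}
Let $N\ge3$ and $R\ge2$. Let $w\in C^1(B_{2R})\cap H^2_{\loc}(B_{2R})$ be bounded and subharmonic, with $\sup_{B_1}w>0$, and set $m(r):=\sigma(\{\xi:w(r\xi)\le0\})$. Then
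\[
2\int_2^Rm(r)\,\frac{dr}r\le\log\frac{C\sup_{B_{2R}}w}{\sup_{B_1}w},\qquad C=C(N).
\]
\end{lemma}

\begin{proof}
The function $(w^+)^2$ is in $C^1\cap H^2_{\loc}$, and $\Delta(w^+)^2\ge2|\nabla w^+|^2$. Put
\[
v(t,\xi):=w^+(e^t\xi),\qquad y(t):=\int v(t,\xi)^2\,d\sigma(\xi),\qquad\Phi:=y'+(N-2)y.
\]
By the divergence theorem, $y'$ is nonnegative and locally absolutely continuous. Let $\mu=2m(e^t)$. For a.e.\ $t$, the Laplacian in polar coordinates and Theorem \ref{thm:FH} give
\[
\Phi'\ge2\int\big(v_t^2+|\nabla_\xi v|^2\big)d\sigma\ge2\int\big(v_t^2+\mu^2v^2\big)d\sigma+2\mu(N-2)y\ge2\mu\Phi,
\]
where the last step uses $v_t^2+\mu^2v^2\ge\mu(v^2)_t$. Therefore $\Phi$ is nondecreasing, and
\[
\Phi(\log R)\ge\Phi(\log2)\exp\Big(4\int_2^Rm(r)\,\frac{dr}r\Big).
\]
Comparing $(w^+)^2$ with its Poisson integral in $B_2$, we find $(\sup_{B_1}w)^2\le Cy(\log2)\le C\Phi(\log2)$. On the other hand,
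\[
\Phi(\log R)\log2\le\int_{\log R}^{\log2R}\big(y'+(N-2)y\big)dt\le C\Big(\sup_{B_{2R}}w\Big)^2.
\]
The three inequalities together prove the lemma.
\end{proof}

\subsection{The Dirichlet problem in $C^1$ domains}
In a bounded $C^1$ domain, $\Delta:W^{1,q}_0\to W^{-1,q}$ is an isomorphism for every $q\in(1,\infty)$; see \cite{JK95,AQ02}. Taking $q$ large and using Morrey's embedding, one obtains the following standard estimate.

\begin{lemma}\label{lem:dir}
Let $\Omega$ be a bounded $C^1$ domain and $\alpha'\in(0,1)$. If $\psi$ is Lipschitz, $H-\psi\in H^1_0(\Omega)$ and $\Delta H\in L^\infty(\Omega)$, then
\[
\|H\|_{C^{0,\alpha'}(\overline\Omega)}\le C(\Omega,\alpha')\big(\|\psi\|_{C^{0,1}(\overline\Omega)}+\|\Delta H\|_{L^\infty(\Omega)}\big).
\]
\end{lemma}

\section{A dichotomy for $k$-wise interactions}\label{sec:dich}

From now on $\alpha\in(0,2/k)$ is fixed. We first isolate the two properties of $\mf u_\beta$ that the estimates use.

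\begin{definition}\label{def:min}
Let $U$ be open and $\Lambda\ge0$. A map $\mf u:U\to[0,+\infty)^d$ of class $C^1\cap H^2_{\loc}$ is a \emph{$\Lambda$-minimizer} in $U$ if there are constants $a_J\ge0$ such that:
\begin{enumerate}
\item[(a)] $\Delta u_i\ge a_Ju_iu_{J\setminus\{i\}}^2-\Lambda$ a.e.\ in $U$, for every $J$ and every $i\in J$;
\item[(b)] if $B\Subset U$ is a ball, $\mf v-\mf u\in H^1_0(B,\R^d)$ and $0\le v_i\le\sup_Bu_i$ for all $i$, then
\[
\int_B\big(|\nabla\mf u|^2-|\nabla\mf v|^2\big)dx\le\int_B\Big(\sum_Ja_J(v_J^2-u_J^2)+2\Lambda\sum_{i=1}^d|u_i-v_i|\Big)dx.
\]
\end{enumerate}
\end{definition}

A $\Lambda$-minimizer is a $\Lambda'$-minimizer for every $\Lambda'\ge\Lambda$. A change of variables shows that, for $r,A>0$,
\begin{equation}\label{eq:scale}
\mf u\text{ is a $\Lambda$-minimizer}\quad\Longrightarrow\quad A^{-1}\mf u(x_0+r\,\cdot)\text{ is a $(\Lambda r^2/A)$-minimizer},
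\end{equation}
with coefficients $a_Jr^2A^{2k-2}$. No constant below depends on the coefficients $a_J$.

If $\mf u_\beta$ is as in Theorem \ref{thm:int} and is bounded, then it is a $\Lambda_\beta$-minimizer in $\Omega$, with $a_J=\beta\gamma_J$. Indeed, $\Delta\mf u_\beta$ is bounded, which gives the regularity. Property (a) follows from \eqref{eq:system}. Property (b) follows from minimality, because $F_{i,\beta}(x,\cdot)$ is $\Lambda_\beta$-Lipschitz on $[0,\sup_\Omega u_{i,\beta}]$.

\begin{proposition}[Dichotomy]\label{prop:dich}
For every $\delta\in(0,1)$ there is $R=R(N,k,\alpha,\delta)\ge4/\delta$ with the following property. Let $\mf u$ be an $R^{-3}$-minimizer in $B_{2R}$ with $[\mf u]_{\alpha,B_{2R}}\le1$, and let $s_j:=\sup_{B_1}u_j$. Then, for every $J$,
\begin{equation}\label{eq:dich}
\min_{j\in J}s_j\le\delta\qquad\text{or}\qquad a_Js_is_{J\setminus\{i\}}^2\le\delta\quad\text{for all }i\in J.
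\end{equation}
\end{proposition}

\begin{proof}
We only use (a) and the H\"older bound. Both are preserved when a dummy variable is added, so we may assume $N\ge3$. Let $R\ge4/\delta$ be a power of $2$, and suppose that $s_j>\delta$ for all $j\in J$. For $j\in J$ define
\[
w_j:=u_j+q-\frac{s_j}2,\qquad q(x):=\frac{|x|^2}{2NR^3},
\]
and let $G:=\{x\in B_R\setminus B_2:w_j(x)>0\text{ for all }j\in J\}$. By (a), each $w_j$ is subharmonic. In $B_{2R}$ we have $0\le q\le1/R\le s_j/4$. Hence $u_j\ge s_j/4$ on $G$, and (a) gives
\begin{equation}\label{eq:onG}
\Delta w_i\ge4^{1-2k}a_Js_is_{J\setminus\{i\}}^2\qquad\text{a.e.\ on $G$, for all }i\in J.
\end{equation}

\emph{Step 1: the set $G$ is large.} We have $\sup_{B_1}w_j\ge s_j/2$ and $\sup_{B_{2R}}w_j\le s_j+(2R)^\alpha$. Since $s_j>\delta$, the ratio of the second supremum to the first is at most $6R^\alpha/\delta$. Let $m_j(r):=\sigma(\{\xi:w_j(r\xi)\le0\})$. Lemma \ref{lem:growth} gives
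\[
\int_2^Rm_j(r)\,\frac{dr}r\le\frac\alpha2\log R+C_\delta,
\]
with $C_\delta$ independent of $R$. Adding over the $k$ indices in $J$, we obtain
\begin{equation}\label{eq:large}
\frac1{N|B_1|}\int_G\frac{dx}{|x|^N}\ge\int_2^R\Big(1-\sum_{j\in J}m_j(r)\Big)\frac{dr}r\ge\Big(1-\frac{k\alpha}2\Big)\log R-kC_\delta-\log2.
\end{equation}

\emph{Step 2: the Laplacian has bounded weighted mass.} For $1\le r\le R$, take a nonnegative $\eta\in C_c^\infty(B_{2r})$ with $\eta=1$ in $B_r$ and $|\Delta\eta|\le Cr^{-2}$. Since $|w_i-w_i(0)|\le(2r)^\alpha+1$ in $B_{2r}$,
\[
\int_{B_r}\Delta w_i\,dx\le\int\big(w_i-w_i(0)\big)\Delta\eta\,dx\le Cr^{N-2+\alpha}.
\]
Summing over dyadic annuli yields
\begin{equation}\label{eq:mass}
\int_{B_R\setminus B_2}\frac{\Delta w_i}{|x|^N}\,dx\le C\sum_{l\ge1}2^{l(\alpha-2)}\le C(N).
\end{equation}

By \eqref{eq:onG} and \eqref{eq:mass}, $a_Js_is_{J\setminus\{i\}}^2\int_G|x|^{-N}dx\le C(N,k)$. As $k\alpha<2$, the right-hand side of \eqref{eq:large} tends to $+\infty$ with $R$. The second alternative in \eqref{eq:dich} therefore holds once $R$ is large in terms of $N,k,\alpha,\delta$.
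\end{proof}

\section{Interior uniform H\"older bounds}\label{sec:int}

Unless otherwise stated, constants in the next two results depend only on $N,k,d,\alpha$. The following lemma is the only place where property (b) is used.

\begin{lemma}[Harmonic approximation]\label{lem:harm}
Let $\delta\in(0,1)$, and let $\mf u$ be a $\delta$-minimizer in a neighborhood of $\overline{B_1}$ with $[\mf u]_{\alpha,B_1}\le1$. Suppose that \eqref{eq:dich} holds for every $J$, where $s_j=\sup_{B_1}u_j$. If $\mf h$ is the harmonic map in $B_{1/2}$ with the same boundary values as $\mf u$, then
\[
\|\mf u-\mf h\|_{L^2(B_{1/2})}\le C\delta^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $Z:=\{j:s_j\le\delta\}$, and define a competitor in $B_1$ by
\[
v_j:=\min\big\{u_j,\ \delta(2|x|-1)^+\big\}\quad\text{for }j\in Z,\qquad
v_i:=\begin{cases}h_i&\text{in }B_{1/2}\\u_i&\text{in }B_1\setminus B_{1/2}\end{cases}\quad\text{for }i\notin Z.
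\]
Then $\mf v=\mf u$ on $\partial B_1$. By the maximum principle, $0\le v_i\le s_i$ and $|u_i-v_i|\le2$ for all $i$.

We first estimate the interaction terms. If $J$ meets $Z$, then $v_J=0$ in $B_{1/2}$ and $v_J\le u_J$ in $B_1\setminus B_{1/2}$. If $J$ does not meet $Z$, the second alternative in \eqref{eq:dich} holds. The partial derivatives of $\mf t\mapsto a_Jt_J^2$ are then at most $2\delta$ on the box $\prod_i[0,s_i]$, which contains the values of $\mf u$ and $\mf v$. In both cases $a_J(v_J^2-u_J^2)\le4k\delta$ in $B_1$, so (b) gives
\begin{equation}\label{eq:comp}
\int_{B_1}\big(|\nabla\mf u|^2-|\nabla\mf v|^2\big)dx\le C\delta.
\end{equation}

Next, we have $|\nabla\mf v|^2\le|\nabla\mf u|^2+4d\delta^2$ in $B_1\setminus B_{1/2}$, and $|\nabla\mf v|^2\le|\nabla\mf h|^2$ in $B_{1/2}$. Since $\mf h$ is harmonic, \eqref{eq:comp} implies
\[
\int_{B_{1/2}}|\nabla(\mf u-\mf h)|^2dx=\int_{B_{1/2}}\big(|\nabla\mf u|^2-|\nabla\mf h|^2\big)dx\le C\delta.
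\]
We conclude by Poincar\'e's inequality.
\end{proof}

\begin{proposition}[Improvement of the H\"older quotient]\label{prop:impr}
There are $T>1$ and $C>0$ such that, if $r=|x-y|>0$ and $\mf u$ is a $\Lambda$-minimizer in $B_{Tr}(x)$, then
\[
\frac{|\mf u(x)-\mf u(y)|}{r^\alpha}\le\frac14[\mf u]_{\alpha,B_{Tr}(x)}+C\Lambda r^{2-\alpha}.
\]
\end{proposition}

\begin{proof}
Let $\theta\in(0,1/8)$, to be chosen. Set $\delta:=\theta^{2N+2}$, and let $R$ be given by Proposition \ref{prop:dich}; note that $R^{-3}\le\delta$.

Suppose first that $x=0$, $|y|=\theta$, and that $\mf u$ is an $R^{-3}$-minimizer in $B_{2R}$ with $[\mf u]_{\alpha,B_{2R}}\le1$. By Proposition \ref{prop:dich}, Lemma \ref{lem:harm} applies. Each $h_i$ has oscillation at most $1$, so $|\nabla\mf h|\le C$ in $B_{1/4}$. For $z\in\{0,y\}$, we average over $B_{\theta^2}(z)$ and use the mean value property of $\mf h$ to get
\[
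|\mf u(z)-\mf h(z)|\le\theta^{2\alpha}+C\theta^{-N}\|\mf u-\mf h\|_{L^2(B_{1/2})}\le\theta^{2\alpha}+C\theta.
\]
Thus $|\mf u(y)-\mf u(0)|\le2\theta^{2\alpha}+C\theta$, with $C$ independent of $\theta$. We fix $\theta$ so small that this is at most $\theta^\alpha/4$.

In the general case, let $T:=2R/\theta$, $\rho:=r/\theta$ and $A:=[\mf u]_{\alpha,B_{Tr}(x)}+R^3\Lambda\rho^{2-\alpha}$. We may assume $0<A<\infty$. By \eqref{eq:scale}, the first case applies to $\mf u(x+\rho\,\cdot)/(A\rho^\alpha)$, and gives $|\mf u(y)-\mf u(x)|\le Ar^\alpha/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:int}]
(i) We may assume that $\mf u=\mf u_\beta$ is bounded, so that it is a $\Lambda_\beta$-minimizer. Take $B_{\rho_0}(x_0)\Subset\Omega$ with $\rho_0\le1$, and set
\[
M:=\sup\big\{\rho^\alpha[\mf u]_{\alpha,B_\rho(z)}:B_{2\rho}(z)\subset B_{\rho_0}(x_0)\big\},
\]
which is finite because $\mf u\in C^1(\Omega)$. Let $B_\rho(z)$ be one of these balls, let $x\neq y\in B_\rho(z)$, and put $r=|x-y|$. If $Tr\le\rho/2$, then $B_{Tr}(x)\subset B_{\rho/2}(x)$, and the latter ball is admissible in the definition of $M$. Proposition \ref{prop:impr} then gives
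\[
\rho^\alpha\,\frac{|\mf u(x)-\mf u(y)|}{r^\alpha}\le\frac{2^\alpha}4M+C\Lambda_\beta.
\]
If $Tr>\rho/2$, the left-hand side is at most $2(2T)^\alpha\|\mf u\|_{L^\infty(\Omega)}$. Hence $M\le M/2+C(\|\mf u\|_{L^\infty(\Omega)}+\Lambda_\beta)$, and $M/2$ can be absorbed.

Now choose $\rho_0$ so that $B_{\rho_0}(x_0)\Subset\Omega$ for all $x_0\in\Omega'$. The bound on $M$ controls the H\"older quotient for pairs of points of $\Omega'$ at distance less than $\rho_0/2$. The $L^\infty$ norm controls it for all other pairs.

\smallskip
(ii) Now $\Lambda_\beta$ is bounded. By (i), the Ascoli--Arzel\`a theorem and interpolation, a subsequence converges to some $\tilde{\mf u}$ in $C^{0,\alpha}_{\loc}(\Omega)$ for every $\alpha<2/k$. Let
\[
\mu_{i,\beta}:=\beta u_{i,\beta}\sum_{J\ni i}\gamma_Ju_{J\setminus\{i\},\beta}^2=\Delta u_{i,\beta}+f_{i,\beta}(x,u_{i,\beta})\ge0.
\]
Testing with a nonnegative $\varphi\in C_c^\infty(\Omega)$ shows that $\mu_{i,\beta}$, and hence $\Delta u_{i,\beta}$, is bounded in $L^1_{\loc}(\Omega)$. For $w=u_{i,\beta}-u_{i,\beta'}$ we deduce that
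\[
\int\varphi|\nabla w|^2dx=\frac12\int w^2\Delta\varphi\,dx-\int\varphi\,w\,\Delta w\,dx\to0
\]
as $\beta,\beta'\to+\infty$ along the subsequence. This is the convergence in $H^1_{\loc}(\Omega)$. Finally,
\[
\beta\gamma_Ju_{J,\beta}^2\le\Big(\min_{j\in J}u_{j,\beta}\Big)\sum_{i\in J}\mu_{i,\beta}.
\]
The right-hand side is bounded in $L^1_{\loc}$, so $\tilde u_J\equiv0$. Then $\min_{j\in J}u_{j,\beta}\to0$ locally uniformly, and the same inequality gives \eqref{eq:vanish}.
\end{proof}

\section{Global H\"older bounds}\label{sec:glob}

\subsection{The estimate up to the boundary}

\begin{proposition}\label{prop:bdry}
Let $\Omega$ and $\bs\psi$ be as in Theorem \ref{thm:glob}. Let $\mf u\in C^{0,\alpha}(\overline\Omega,\R^d)$ be a $\Lambda$-minimizer in $\Omega$ with $\mf u-\bs\psi\in H^1_0(\Omega,\R^d)$, and set $K:=\|\bs\psi\|_{C^{0,1}(\overline\Omega)}+\Lambda$. Then
\[
\|\mf u\|_{C^{0,\alpha}(\overline\Omega)}\le C(N,k,d,\alpha,\Omega)\,K.
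\]
\end{proposition}

\begin{proof}
Fix $\alpha'\in(\alpha,1)$. By (a) and the maximum principle, $0\le u_j\le H_j$, where $-\Delta H_j=\Lambda$ in $\Omega$ and $H_j=\psi_j$ on $\partial\Omega$. Lemma \ref{lem:dir} then gives $\|\mf u\|_{L^\infty(\Omega)}\le CK$, as well as
\begin{equation}\label{eq:barrier}
0\le u_j(x)\le CK|x-z|^{\alpha'}\quad\text{in }\Omega,\qquad\text{whenever $z\in\partial\Omega$ and $\psi_j(z)=0$}.
\end{equation}

Suppose that the seminorm bound fails. By \eqref{eq:scale}, there are $\mf u_n,\bs\psi_n,\Lambda_n$ as in the statement with $[\mf u_n]_{\alpha,\Omega}=1$ and $K_n\to0$. Choose $x_n\ne y_n\in\Omega$ such that
\[
|\mf u_n(x_n)-\mf u_n(y_n)|\ge\tfrac12r_n^\alpha,\qquad r_n:=|x_n-y_n|.
\]
Since $\mf u_n\to\mf 0$ uniformly, $r_n\to0$. By Proposition \ref{prop:impr}, $B_{Tr_n}(x_n)\not\subset\Omega$ for large $n$, so there is $z_n\in\partial\Omega$ with $|x_n-z_n|\le Tr_n$. The map
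\[
\mf v_n(x):=r_n^{-\alpha}\mf u_n(z_n+r_nx),\qquad x\in\Omega_n:=(\Omega-z_n)/r_n,
\]
is a $(\Lambda_nr_n^{2-\alpha})$-minimizer with $[\mf v_n]_{\alpha,\Omega_n}=1$. We extend each of its components to $\R^N$ without increasing the H\"older seminorm. Along a subsequence, $\mf v_n-\mf v_n(0)\to\mf w$ locally uniformly in $\R^N$, with $[\mf w]_{\alpha,\R^N}<\infty$.

Since $\partial\Omega$ is compact and of class $C^1$, we may also assume that, in suitable coordinates and on each fixed ball, $\Omega_n$ is eventually the region above the graph of a function $\phi_n$, with $\phi_n\to0$ locally uniformly. Let $\Pi:=\{x_N>0\}$. On $\partial\Omega_n$ we have $|\mf v_n(x)-\mf v_n(0)|\le K_nr_n^{1-\alpha}|x|$, so $\mf w=\mf 0$ on $\partial\Pi$. The points $(x_n-z_n)/r_n$ and $(y_n-z_n)/r_n$ are bounded and accumulate in $\overline\Pi$, so $\mf w$ is not constant in $\overline\Pi$.

We claim that $\mf w$ is harmonic in $\Pi$. Let $B_\rho(x_0)\Subset\Pi$. Every $J$ contains an index $j$ with $\psi_{j,n}(z_n)=0$, and for this index \eqref{eq:barrier} gives $v_{j,n}(x)\le CK_nr_n^{\alpha'-\alpha}|x|^{\alpha'}$ in $\Omega_n$. Thus $\rho^{-\alpha}\mf v_n(x_0+\rho\,\cdot)$ is a $\delta_n$-minimizer satisfying the first alternative in \eqref{eq:dich} for every $J$, for some $\delta_n\to0$. By Lemma \ref{lem:harm}, $\mf w$ is a limit of harmonic maps in $L^2(B_{\rho/2}(x_0))$, which proves the claim.

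The odd reflection of $\mf w|_\Pi$ is therefore harmonic in $\R^N$, with sublinear growth. It must be constant, a contradiction.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{thm:glob}}

\begin{proof}[Proof of part {\rm(i)}]
We may assume that $\mf u_\beta$ is bounded. It then solves the Euler--Lagrange system \eqref{eq:system} and is a $\Lambda_\beta$-minimizer. As $\Delta\mf u_\beta\in L^\infty(\Omega)$, Lemma \ref{lem:dir} shows that $\mf u_\beta\in C^{0,\alpha}(\overline\Omega)$, so Proposition \ref{prop:bdry} applies. If $\bs\psi=\mf 0$ on $\partial\Omega$, we apply it with $\mf 0$ in place of $\bs\psi$. Otherwise, we use
\[
\|\bs\psi\|_{C^{0,1}(\overline\Omega)}\le C(\bs\psi)\max_{\partial\Omega}|\bs\psi|\le C(\bs\psi)\|\mf u_\beta\|_{L^\infty(\Omega)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of part {\rm(ii)}]
We first obtain a uniform $L^\infty$ bound by the usual subcritical bootstrap. Write $u=u_{i,\beta}$. For $t>0$ and $0\le\varphi\in C_c^\infty(\Omega)$, replacing $u$ by $(u-t\varphi)^+$ does not increase the interaction energy. Hence, by minimality and (F$'$),
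\[
0\le-t\int_\Omega\nabla u\cdot\nabla\varphi\,dx+\frac{t^2}2\int_\Omega|\nabla\varphi|^2dx+t\int_\Omega g\varphi\,dx,\qquad g:=C(1+u^{p-1}).
\]
Dividing by $t$ and letting $t\to0$, we get $-\Delta u\le g$, where $g\in L^{p/(p-1)}(\Omega)\subset H^{-1}(\Omega)$. The weak maximum principle gives
\[
0\le u\le\|\bs\psi\|_{L^\infty(\Omega)}+\mathcal Gg,
\]
with $\mathcal G$ the Green operator of $\Omega$. By Young's convolution inequality, $\mathcal G:L^a\to L^b$ is bounded when $0\le1/a-1/b<2/N$.

Since $p<2^*$, the number $\kappa:=2/N-(p-2)/p$ is positive. Let $p\le q<\infty$. A uniform bound on $u$ in $L^q$ gives a uniform bound on $g$ in $L^{q/(p-1)}$, and hence on $u$ in $L^b$ with $1/b=(1/q-\kappa/2)^+$, because
\[
\frac{p-1}q-\frac1b\le\frac{p-2}q+\frac\kappa2\le\frac2N-\frac\kappa2.
\]
The $H^1$ bound allows us to start from $q=p$, and after finitely many steps we reach $b=\infty$.

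Thus $\|\mf u_\beta\|_{L^\infty(\Omega)}$ and $\Lambda_\beta$ are bounded, and part (i) bounds $\{\mf u_\beta\}$ in $C^{0,\alpha}(\overline\Omega)$ for every $\alpha<2/k$. A subsequence converges in all these spaces, and weakly in $H^1(\Omega)$, to some $\tilde{\mf u}\in\bs\psi+H^1_0(\Omega,\R^d)$. The convergence in $H^1_{\loc}(\Omega)$ and \eqref{eq:vanish} follow from Theorem \ref{thm:int}(ii).
\end{proof}

\end{document}
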